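\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{relsize}
\usepackage[bbgreekl]{mathbbol}
\usepackage{hyperref}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Prism}{{\mathlarger{\mathbbl{\Delta}}}}
\newcommand{\frakX}{{\mathfrak X}}
\newcommand{\frakU}{{\mathfrak U}}
\newcommand{\frakp}{{\mathfrak p}}
\newcommand{\fraka}{{\mathfrak a}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bfH}{{\mathbf H}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
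\newcommand{\Ainf}{{\mathrm{A_{inf}}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Crys}{{\mathrm{Crys}}}
\newcommand{\LS}{{\mathrm{LS}}}
\newcommand{\FEt}{{\mathrm{F\acute Et}}}
\newcommand{\PhiM}{{\Phi\mathrm M}}
\newcommand{\et}{{\mathrm{\acute et}}}
\newcommand{\perf}{{\mathrm{perf}}}
\newcommand{\inv}[1]{[\tfrac{1}{#1}]}
\newcommand{\OL}{\calO_{\Prism}\inv{I}^{\wedge}_p}
\newcommand{\hotimes}{\mathbin{\widehat\otimes}}

\begin{document}

\title{Prismatic $F$-crystals and local systems via closed covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof that prismatic $F$-crystals over $\OL$ on a smooth $p$-adic formal scheme are equivalent to \'etale $\bZ_p$-local systems on its generic fiber. In place of almost purity and of pro-\'etale, $v$- or arc descent, we split finite \'etale covers by adjoining roots of monic polynomials and restricting to closed subsets. The same covers also yield the \'etale comparison with coefficients.
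\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One aim of $p$-adic Hodge theory is to describe Galois representations by modules with a Frobenius. In characteristic $p$, this is achieved by a theorem of Katz \cite{Katz}. Let $K$ be a $p$-adic field, that is, a complete discretely valued field of characteristic $0$ with perfect residue field of characteristic $p$. Over $K$ one has Fontaine's $(\varphi,\Gamma)$-modules, which depend on a tower of extensions. The prismatic site of \cite{BS22} gives a description free of choices: by Wu \cite{Wu} and Bhatt--Scholze \cite{BS23}, the $\bZ_p$-representations of $G_K$ are the $F$-crystals over $\OL$ on $(\calO_K)_{\Prism}$.

The relative version of this result is the main theorem of Min and Wang \cite[Theorem 1.1]{MW}, and it is also a case of \cite[Corollary 3.7]{BS23}. The purpose of this paper is to prove it by simpler means.

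\begin{thm}[Theorem \ref{Thm-main}]\label{Intro-main}
Let $X$ be the adic generic fiber of a smooth $p$-adic formal scheme $\frakX$ over $\calO_K$. The prismatic $F$-crystals over $\OL$ on $\frakX_{\Prism}$ and the \'etale $\bZ_p$-local systems on $X$ form equivalent categories:
\[
\Crys(\OL,\varphi)\simeq\LS(X_{\et},\bZ_p).
\]
\end{thm}

The shortest earlier proof that we know is the one in \cite{BS23}. It passes to perfect prisms and then quotes two deep results: the tilting equivalence for \'etale covers, which is a form of almost purity \cite{Sch12,KL}, and $v$-descent on diamonds \cite{Sch17}. The proof in \cite{MW} uses diamonds and the relative $(\varphi,\Gamma)$-modules of \cite[Theorem 9.3.7]{KL}.

We replace these results by the following observation. Let $S$ be a finite \'etale algebra over a ring $B$, and let $f$ be a monic polynomial which kills a set of generators of $S$. If $f$ is a product of linear factors, then $S$ is constant over every irreducible closed subset of $\Spec B$, hence over each member of a \emph{finite closed} cover. Over a perfectoid ring, the roots of $f$ can be adjoined by a flat extension. Both flat extensions and closed covers make sense simultaneously for a perfectoid ring and for its tilt. So the finite \'etale covers on the two sides are locally constant for one and the same topology, and comparing them comes down to comparing idempotents.

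The proof occupies Sections \ref{Sec-local} and \ref{Sec-global}. Besides commutative algebra and classical descent for schemes, it quotes Katz's theorem, the basic algebra of perfectoid rings \cite[\S2.1]{CS}, and the construction of perfections and envelopes of prisms \cite[\S\S2--3]{BS22}. Rigid geometry enters only through the fact that the finite \'etale covers of an affinoid are given by finite \'etale algebras.

\begin{rmk}
Several ingredients are due to others. The passage to perfect prisms follows \cite{BS23,Wu}. The plan of tilting by comparing idempotents and then trivializing locally is that of \v{C}esnavi\v{c}ius--Scholze \cite[Theorem 2.2.7]{CS} and Kundu \cite{Kundu}, who carry it out with arc descent and products of valuation rings. The idea of approaching almost purity through Andr\'e's flatness lemma comes from \cite[\S10]{BS22}, which also relies on arc descent. Lemmas \ref{Lem-Hensel}, \ref{Lem-flat} and \ref{Lem-Andre} are known; we prove them so that the whole argument is visible. What we have not found in the literature is that flat covers and finite closed covers are enough (Proposition \ref{Prop-key}).
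\end{rmk}

\begin{rmk}
The separatedness assumed in \cite{MW} is not needed for Theorem \ref{Intro-main}. On the other hand, \cite{BS23} also treats perfect complexes and non-smooth formal schemes, which we do not consider.
\end{rmk}

Together with two classical theorems on \'etale cohomology, due to Fujiwara--Gabber and to Huber, the same covers give the comparison of \cite[Theorem 1.3]{MW}. See \cite[Theorem 6.1]{GuoR} for an approach by arc descent.

\begin{thm}[Theorem \ref{Thm-comparison}]
Suppose that $\frakX$ is moreover separated. If $\calM$ and $\calL$ correspond under Theorem \ref{Intro-main}, then
\[
R\Gamma(\frakX_{\Prism},\calM)^{\varphi=1}\simeq R\Gamma(X_{\et},\calL).
\]
\end{thm}

\section{Local construction}\label{Sec-local}

We write $\FEt(B)$ for the category of finite \'etale schemes over $\Spec B$, and pass freely between such schemes and their algebras. An object is \emph{constant} if its algebra is isomorphic to $B^r$ for some $r\geq0$.

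Let $C$ be a ring with a chosen element $t$. We denote by $\widehat C$ the $t$-adic completion of $C/C[t^{\infty}]$; note that the torsion is removed first. We call $C$ \emph{henselian} if $(C,tC)$ is a henselian pair. This holds when $C$ is $t$-adically complete, and it passes to integral $C$-algebras, in particular to quotients.

The first lemma consists of two easy cases of Elkik's approximation theorem (\cite{Elkik}, \cite[\S5.4]{GR}).

\begin{lem}\label{Lem-Hensel}
Let $C$ be henselian.

$(1)$ The functor $\FEt(C\inv t)\to\FEt(\widehat C\inv t)$ is fully faithful.

$(2)$ It is an equivalence if $C$ is a perfect $\bF_p$-algebra.
\end{lem}

\begin{proof}
We may assume that $C$ is $t$-torsion free.

$(1)$ A morphism $Y\to Z$ of finite \'etale schemes is an open and closed subset of $Y\times Z$ of degree one over $Y$. So it suffices to show that a finite \'etale $C\inv t$-algebra $S$ has the same idempotents as $S\otimes_C\widehat C$.

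Let $S_0$ run over the finite $C$-subalgebras of $S$ with $S_0\inv t=S$. As $S$ is projective, multiplication by some power of $t$ on $S_0$ factors through a finite free $C$-module. Hence $S\otimes_C\widehat C=\widehat{S_0}\inv t$. The henselian rings $S_0$ and $\widehat{S_0}$ both have the same idempotents as $S_0/t$, and every idempotent of $S$ lies in some $S_0$. Given an idempotent $e\in\widehat{S_0}\inv t$, choose $s\in S$ so close to $e$ that $s-e$ and $s^2-s$ lie in $\widehat{S_0}$. Then $s^2-s\in S_0$. Thus $S_1=S_0[s]$ is finite over $C$, and $e\in\widehat{S_1}$. Taking the union over all $S_0$ proves the claim.

$(2)$ Put $B=\widehat C\inv t$ and let $S$ be a finite \'etale $B$-algebra. Choose a column $s$ of module generators of $S$. The column $s^{(p)}$ of their $p$-th powers also generates $S$. Therefore each step of
\[
(s,0)\longmapsto(s,s^{(p)})\longmapsto(0,s^{(p)})\longmapsto(s^{(p)},0)
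\]
is given by an invertible matrix over $B$. After padding $s$ with zeros, we thus have $s^{(p)}=Us$ with $U\in\mathrm{GL}_m(B)$. So $S$ is a quotient, hence a direct factor, of the finite \'etale algebra
\[
S_U=B[x_1,\dots,x_m]/(x^{(p)}-Ux).
\]
As idempotents descend by $(1)$, it is enough to descend $S_U$ to $C\inv t$.

Choose $c\geq 0$ such that $t^cU^{\pm1}$ have entries in $\widehat C$, and put $G=1+t^{2c+1}\mathrm M_m(\widehat C)$. Choose a matrix $V$ over $C\inv t$ with $U^{-1}V\in G$. It is invertible over $C\inv t$, because $t$ lies in the Jacobson radical of $C$. The map $g\mapsto V^{-1}g^{(p)}U$ is a contraction of $G$, since $pk-2c>k$ for $k>2c$. If $g$ is its fixed point, the substitution $y=gx$ turns $x^{(p)}=Ux$ into $y^{(p)}=Vy$. Hence $S_U\simeq S_V$, and $S_V$ descends.
\end{proof}

The second lemma is a special case of a theorem of Drinfeld and Mathew \cite{Mathew}. We prove it by Gabber's method of stable lattices (cf.\ \cite{BG}), followed by a look at discriminants.

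\begin{lem}\label{Lem-flat}
Let $C\to D$ be a map of $t$-adically complete, $t$-torsion free rings which is faithfully flat modulo $t$. Let $D^{\bullet}$ be its completed \v{C}ech nerve. Then $\FEt(C\inv t)$ is equivalent to the category of objects of $\FEt(D\inv t)$ with a descent datum relative to $D^{\bullet}\inv t$.
\end{lem}

\begin{proof}
By the local criterion of flatness, $C/t^n\to D/t^n$ is faithfully flat for all $n$. Hence $-\otimes_CD$ is exact on $t$-power torsion modules, and the $t$-adic completion $N\hotimes D$ of $N\otimes_CD$ is $t$-torsion free whenever $N$ is. The complex
\begin{equation}\label{Equ-Amitsur}
0\to C\to D^0\to D^1\to\cdots
\end{equation}
is exact, as it is so modulo each $t^n$. Tensoring it with finite \'etale $C\inv t$-algebras gives full faithfulness. Moreover, an ideal $\fraka\subset C\inv t$ which generates the unit ideal of $D\inv t$ is itself the unit ideal. Indeed, $t^n\in(\fraka\cap C)D$ for some $n$, so $t^n\in(\fraka\cap C)+t^{n+1}C$, and $1+tC$ consists of units.

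Now let $S'$ be a finite \'etale $D\inv t$-algebra with a descent datum. Choose a finitely generated $D$-submodule $N_0$ with $N_0\inv t=S'$. Since $S'$ is finite projective, $N_0$ is complete, and the descent datum can be written as a coaction
\[
\rho:S'\to(N_0\hotimes D)\inv t.
\]
This map is $D$-linear for the action on the second factor, is a section of the multiplication map, and satisfies $(\rho\otimes1)\rho=(\iota\otimes1)\rho$, where $\iota(s)=s\otimes1$. Let $S$ be the $C\inv t$-algebra $\ker(\rho-\iota)$.

We first show that $S$ spans $S'$ over $D$. Let $N$ be the kernel of the map $\bar\rho:S'\to(S'/N_0)\otimes_CD$ induced by $\rho$. The first two properties of $\rho$ show that $N$ is a $D$-module with $t^cN_0\subset N\subset N_0$ for some $c$. The third shows that, for $s\in N$, the image of $\rho(s)$ in $(S'/N)\otimes_CD$ is killed by the injective map $\bar\rho\otimes1$. Therefore $\rho(N)\subset N\hotimes D$. Ordinary flat descent now gives $N/t^n=M_n\otimes_CD$, where $M_n$ is the module of invariants, and the maps $M_{n+1}\to M_n$ are surjective. So $\varprojlim M_n\subset S$ spans $N$ modulo $t^{c+1}$. It follows that $N_0\subset SD+tN_0$, and $SD=S'$ by Nakayama's lemma.

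By \eqref{Equ-Amitsur}, the traces of elements of $S$ lie in $C\inv t$. So does the idempotent $e_r$ of the locus where $S'$ has rank $r$. Since $S$ spans $S'$, the elements
\[
e_r\det(\Tr(s_is_j)),\qquad r\geq0,\quad s_1,\dots,s_r\in S,
\]
generate the unit ideal of $D\inv t$, hence of $C\inv t$. After inverting one of them, $s_1,\dots,s_r$ is a basis of $S'$. It is then also a basis of $S$, because Cramer's rule expresses the coordinates of $s\in S$ through the $\Tr(ss_j)$. Thus $S$ is finite locally free with invertible discriminant, and $S\otimes_CD=S'$.
\end{proof}

Let $\calP$ be the category of $p$-torsion free perfectoid rings; as usual, we bound the size of all rings by a suitable cardinal. For a perfectoid ring $T$, let $\xi$ generate the kernel of $\Ainf(T)=W(T^{\flat})\to T$, and let $\varpi$ be its image in $T^{\flat}$. We take $t=p$ on $T$-algebras and $t=\varpi$ on $T^{\flat}$-algebras. We recall the following facts from \cite[\S2.1]{CS}, none of which involves finite \'etale covers.

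\begin{itemize}
\item[(P1)] For $T\in\calP$, we have $T^{\flat}=\varprojlim_{x\mapsto x^p}T$ as monoids, $\varpi^{\sharp}\in pT^{\times}$ and $T/p=T^{\flat}/\varpi$. An element of $T\inv p$ whose $p$-th power lies in $T$ lies in $T$. In particular, $T$ is reduced.

\item[(P2)] Tilting identifies the $T$-algebras in $\calP$ with the perfect, $\varpi$-adically complete, $\varpi$-torsion free $T^{\flat}$-algebras. On both sides, pushouts are obtained by applying $C\mapsto\widehat C$ to tensor products. The quotient of any perfectoid ring by its $p$-power torsion lies in $\calP$; on tilts, this removes the $\varpi$-power torsion.

\item[(P3)] Let $Q$ be a $p$-torsion free ring, and let $Q^+\subset Q\inv p$ be the smallest subring which contains $Q$ and is closed under taking $p$-th roots in $Q\inv p$. Suppose that $\pi\in Q$ has compatible $p$-power roots, that $p$ is a unit times a positive power of $\pi$, and that Frobenius is surjective on $Q/\pi$. Then $\widehat{Q^+}\in\calP$ \cite[Proposition 2.1.8]{CS}.
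\end{itemize}

In (P3), the ring $Q^+$ is integral over $Q$, and (P1) shows that $\widehat{Q^+}$ is the initial $Q$-algebra in $\calP$.

For $T\in\calP$ and a finite subset $E\subset T^{\flat}$, let $T_E$ be the initial $T$-algebra in $\calP$ in whose tilt $E$ vanishes. It is the pushout of the two maps $T\langle x_g^{1/p^{\infty}}:g\in E\rangle\to T$ which send $x_g^{1/p^n}$ to $(g^{1/p^n})^{\sharp}$ and to $0$. By (P2), the rings $T_E$ and $T_E^{\flat}$ are obtained by applying $C\mapsto\widehat C$ to
\begin{equation}\label{Equ-quotient}
T/((g^{1/p^n})^{\sharp}:g\in E,\ n\geq0)\qquad\text{and}\qquad T^{\flat}/(g^{1/p^n}:g\in E,\ n\geq0).
\end{equation}

\begin{dfn}
$(1)$ A \emph{flat cover} is a map $T\to T'$ in $\calP$ which is faithfully flat modulo $p$. Equivalently, its tilt is faithfully flat modulo $\varpi$.

$(2)$ A \emph{closed cover} is a family $\{T\to T_{E_{\alpha}}\}_{1\leq\alpha\leq m}$ such that $g_1\cdots g_m=0$ for every choice of $g_{\alpha}\in E_{\alpha}$.

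Both kinds of cover are stable under pushout. We give $\calP^{\mathrm{op}}$ the topology that they generate.
\end{dfn}

Flat covers are supplied by Andr\'e's flatness lemma \cite{Andre}. The proof below is that of \cite[\S7]{BS22}, written with a single prismatic envelope.

\begin{lem}\label{Lem-Andre}
Let $T\in\calP$ and let $f\in T[x]$ be monic of positive degree. There is a universal perfectoid $T$-algebra $T_f$ with an element $a\in T_f^{\flat}$ such that $f(a^{\sharp})=0$, and $T\to T_f$ is a flat cover.
\end{lem}

\begin{proof}
Lift $f$ to a monic polynomial $\tilde f$ over $A=\Ainf(T)$. Let $B$ be the $(p,\xi)$-adic completion of $A[x^{1/p^{\infty}}]$, with $\delta(x^{1/p^n})=0$. In $B/(p,\xi)$, the element $\tilde f$ is a nonzerodivisor, and the quotient by it is free over $A/(p,\xi)$. For such a relatively regular element, \cite[Proposition 3.13]{BS22} says that the prismatic envelope $B\{\tilde f/\xi\}^{\wedge}$ is a prism which is $(p,\xi)$-completely flat over $A$. The same holds for its perfection, because this is a completed colimit along Frobenius, and Frobenius is an automorphism of $A$.

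Let $T_f$ be the reduction of this perfection modulo $\xi$. It is perfectoid and $p$-completely flat over $T$, so it lies in $\calP$. By construction, maps from $T_f$ to a perfectoid $T$-algebra $T'$ correspond to elements $a\in T'^{\flat}$ with $f(a^{\sharp})=0$, via $x^{1/p^n}\mapsto[a^{1/p^n}]$. Letting $T'$ run over algebraically closed fields of characteristic $p$, we see that $\Spec T_f/p\to\Spec T/p$ is surjective.
\end{proof}

We now come to the main point.

\begin{prop}\label{Prop-key}
Both $T\mapsto\FEt(T\inv p)$ and $T\mapsto\FEt(T^{\flat}\inv\varpi)$ are stacks on $\calP^{\mathrm{op}}$, and every object of either one is locally constant.
\end{prop}

\begin{proof}
We treat the two cases together, writing $(C,t)$ for $(T,p)$ or $(T^{\flat},\varpi)$.

Descent along flat covers is Lemma \ref{Lem-flat}. Let $\{C\to C_{\alpha}\}$ come from a closed cover. These maps are surjective, as they are so modulo $t$. Their kernels are the closures of the $t$-saturations of the ideals in \eqref{Equ-quotient}. Since $C$ is separated and $t$-torsion free, the product of the kernels is zero. Thus $\coprod_{\alpha}\Spec C_{\alpha}\inv t\to\Spec C\inv t$ is finite and surjective. Finite \'etale schemes satisfy effective descent along such a morphism (\cite[VIII, 9.4]{SGA4}, \cite[Tag 0BTP]{Stacks}). This statement refers to the ordinary tensor products of the $C_{\alpha}$ over $C$. These are quotients of $C$, hence henselian. By Lemma \ref{Lem-Hensel}(1), replacing them with the pushouts of (P2) does not change the descent data. So we have two stacks.

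Let $S$ be a finite \'etale $C\inv t$-algebra. It is generated by finitely many elements which are integral over $C$. Choose a monic $f\in C[x]$ which kills all of them. We can adjoin a root of $f$ by a flat cover. For $C=T$, this is Lemma \ref{Lem-Andre}. For $C=T^{\flat}$, we use the completion of $(C[x]/f)_{\perf}$; this perfection is faithfully flat over $C$, because $C$ is perfect. Repeating this, we may assume that $f$ is a product of linear factors in $C[x]$.

Let $\frakp$ be a prime of $C\inv t$ and put $D=C\inv t/\frakp$. A $C$-algebra map from $S$ to an algebraic closure of the fraction field of $D$ sends the generators to roots of $f$, so it takes values in $D$. Hence $\Spec S/\frakp S\to\Spec D$ has as many sections as its degree, and is constant. By finite presentation, $S$ is already constant modulo a finitely generated ideal $J\subset\frakp\cap C$. The set $V(J)$ is an open neighborhood of $\frakp$ in the constructible topology, which is compact. So finitely many such sets $V(J_1),\dots,V(J_m)$ cover $\Spec C\inv t$.

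It remains to kill the $J_{\alpha}$ on a cover. As $C$ is reduced and $t$-torsion free, $J_1\cdots J_m=0$. If $C=T^{\flat}$, let $E_{\alpha}$ be a finite set of generators of $J_{\alpha}$. If $C=T$, apply Lemma \ref{Lem-Andre} to $x-h$ for each generator $h$. After these flat covers, $J_{\alpha}$ is generated by $E_{\alpha}^{\sharp}$ for a finite set $E_{\alpha}\subset T^{\flat}$, and $(g_1\cdots g_m)^{\sharp}=0$ forces $g_1\cdots g_m=0$ because $T$ is reduced. In both cases, $\{T\to T_{E_{\alpha}}\}$ is a closed cover, and $S$ is constant on each of its members.
\end{proof}

The tilting equivalence of \cite{Sch12,KL} follows at once.

\begin{thm}\label{Thm-tilting}
There is an equivalence $\FEt(T\inv p)\simeq\FEt(T^{\flat}\inv\varpi)$, natural in $T\in\calP$.
\end{thm}

\begin{proof}
By (P1), the map of monoids $T^{\flat}\inv\varpi\to\varprojlim_{x\mapsto x^p}T\inv p$ is bijective. The idempotents of the target are the constant sequences of idempotents. So $T\inv p$ and $T^{\flat}\inv\varpi$ have the same Boolean algebra of idempotents.

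A morphism between the constant objects attached to finite sets $\Sigma$ and $\Sigma'$ is a decomposition of $1$ into orthogonal idempotents, indexed by the maps $\Sigma\to\Sigma'$. Hence the full subcategories of constant objects on the two sides agree, naturally in $T$. By Proposition \ref{Prop-key}, each side is the stackification of this common subcategory.
\end{proof}

\section{Prismatic crystals and local systems}\label{Sec-global}

Let $\frakX$ be a smooth $p$-adic formal scheme over $\calO_K$, with generic fiber $X$. For a ring $B$ with an endomorphism $\varphi$, let $\PhiM(B)$ be the category of \'etale $\varphi$-modules, that is, finite projective modules $M$ with an isomorphism $\varphi^*M\simeq M$. As in \cite{MW,BS23}, the sheaf $\OL$ on the site $\frakX_{\Prism}$ of bounded prisms has value $A\inv I^{\wedge}_p$ on $(A,I)$, and an $F$-crystal over it is a family of \'etale $\varphi$-modules compatible with base change:
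\[
\Crys(\OL,\varphi)=\varprojlim_{(A,I)\in\frakX_{\Prism}}\PhiM(A\inv I^{\wedge}_p).
\]
Such a family is automatically a sheaf, since over each prism it is a direct summand of a finite free module.

A $\bZ_p$-local system is a sequence of finite \'etale abelian group objects $L_n$, with $p^nL_n=0$ and $L_n[p^{n-1}]=pL_n$, together with isomorphisms $L_{n+1}/p^n\simeq L_n$. We write $\LS(B)$ for the category of these on $\Spec B$. The definition involves only finite limits and colimits in $\FEt$, and pullback functors preserve them. So each equivalence that we prove for $\FEt$ gives one for $\LS$.

Let $\calP_{\frakX}$ be the category of rings $T\in\calP$ with a map $\Spf T\to\frakX$. Recall that every prism has a perfection, and that perfect prisms are equivalent to perfectoid rings \cite[Lemma 3.9, Theorem 3.10]{BS22}. For $(A,I)\in\frakX_{\Prism}$, let $T_A\in\calP_{\frakX}$ be the quotient of $A_{\perf}/I$ by its $p$-power torsion. With arrows in the direction of ring maps, $A\mapsto T_A$ is left adjoint to the fully faithful functor $T\mapsto(\Ainf(T),(\xi))$.

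\begin{thm}\label{Thm-main}
There is a natural equivalence $\Crys(\OL,\varphi)\simeq\LS(X_{\et},\bZ_p)$.
\end{thm}

\begin{proof}
It is the composite
\[
\begin{split}
\Crys(\OL,\varphi)&\simeq\varprojlim_{(A,I)\in\frakX_{\Prism}}\LS(T_A^{\flat}\inv\varpi)\simeq\varprojlim_{T\in\calP_{\frakX}}\LS(T^{\flat}\inv\varpi)\\
&\simeq\varprojlim_{T\in\calP_{\frakX}}\LS(T\inv p)\simeq\LS(X_{\et},\bZ_p).
\end{split}
\]
The second step holds because restriction along a left adjoint does not change limits. The third is Theorem \ref{Thm-tilting}. The first and the last are the two propositions below.
\end{proof}

\begin{prop}\label{Prop-prism}
There is an equivalence $\PhiM(A\inv I^{\wedge}_p)\simeq\LS(T_A^{\flat}\inv\varpi)$, natural in the bounded prism $(A,I)$.
\end{prop}

\begin{proof}
Put $C=(A/p)_{\perf}$. Since $\varphi(I)A$ is principal \cite[Lemma 3.6]{BS22}, the ideal $IC$ has a generator $t$. The ring $C$ is henselian, being integral over the $(p,I)$-adically complete ring $A$. By (P2), we have $T_A^{\flat}=\widehat C$.

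For any ring $B$ with an endomorphism $\varphi$, the functor $\varphi^*$ on $\PhiM(B)$ is isomorphic to the identity. As $\PhiM$ commutes with filtered colimits, $\PhiM(B)\simeq\PhiM(\colim_{\varphi}B)$. The perfect $\delta$-ring $\colim_{\varphi}A$ reduces to $W_n(C)$ modulo $p^n$ \cite[Corollary 2.31]{BS22}. Hence
\[
\PhiM(A\inv I^{\wedge}_p)\simeq\varprojlim_n\PhiM(A\inv I/p^n)\simeq\varprojlim_n\PhiM(W_n(C\inv t)).
\]
Katz's theorem (\cite[Proposition 4.1.1]{Katz}, \cite[Proposition 3.2.7]{KL}) says that, for a perfect $\bF_p$-algebra $B$, taking the sheaf of $\varphi$-invariants identifies $\PhiM(W_n(B))$ with the category of \'etale sheaves of finite locally free $\bZ/p^n$-modules on $\Spec B$. So the last limit is $\LS(C\inv t)$. This is equivalent to $\LS(\widehat C\inv t)$ by Lemma \ref{Lem-Hensel}(2).
\end{proof}

We call an affine open $\Spf R\subset\frakX$ \emph{small} if $R$ is $p$-completely \'etale over some $\calO_K\langle z_1,\dots,z_d\rangle$. In that case we write $\calP_R$ for $\calP_{\Spf R}$. Choose a uniformizer $z_0=\pi$ of $K$, and let $R_{\infty}$ be the $p$-adic completion of
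\begin{equation}\label{Equ-roots}
R[x_0^{1/p^{\infty}},\dots,x_d^{1/p^{\infty}}]/(x_0-z_0,\dots,x_d-z_d).
\end{equation}
Then $R_{\infty}/p$ is faithfully flat over $R/p$. Also $R_{\infty}\in\calP$, because it is $p$-completely \'etale over the perfectoid ring $\calO_K[z_0^{1/p^{\infty}},\dots,z_d^{1/p^{\infty}}]^{\wedge}_p$.

\begin{prop}\label{Prop-generic}
Pullback gives an equivalence $\FEt(X)\simeq\varprojlim_{T\in\calP_{\frakX}}\FEt(T\inv p)$.
\end{prop}

\begin{proof}
First let $\frakX=\Spf R$ be small, so that $\FEt(X)=\FEt(R\inv p)$ \cite[Example 1.6.6]{Huber}. An $R$-algebra map $R_{\infty}\to T$ is a choice of compatible $p$-power roots of the $z_j$ in $T$. By Lemma \ref{Lem-Andre}, applied to each $x-z_j$ in turn, the coproduct of $R_{\infty}$ with any $T\in\calP_R$ exists and is a flat cover of $T$. Thus $R_{\infty}$ covers the final object. By Proposition \ref{Prop-key}, the limit in the statement is the category of descent data for the \v{C}ech nerve $P^{\bullet}$ of $P^0=R_{\infty}$ in $\calP_R$.

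Let $Q^{\bullet}$ be the completed \v{C}ech nerve of the ring map $R\to R_{\infty}$. Frobenius is surjective on $Q^i/\pi$, so $P^i$ is the completion of $(Q^i)^+$ by (P3). The ring $(Q^i)^+$ is henselian, and $(Q^i)^+\inv p=Q^i\inv p$. By Lemma \ref{Lem-Hensel}(1), the functors $\FEt(Q^i\inv p)\to\FEt(P^i\inv p)$ are fully faithful. Since $Q^0=P^0$, the two nerves have the same descent data. By Lemma \ref{Lem-flat}, these form the category $\FEt(R\inv p)$.

The equivalence just obtained is pullback, so it is natural in $R$. Small affines form a basis of $\frakX$, and it remains to see that both sides of the proposition are Zariski stacks on $\frakX$. This is clear for the left side. For the right side, it follows from Proposition \ref{Prop-key} once we know that a finite cover of $\Spf T$ by principal opens $\Spf T_j$ is a cover in $\calP^{\mathrm{op}}$. The $T_j$ lie in $\calP$, the map $T\to\prod_jT_j$ is a flat cover, and the projections from $\prod_jT_j$ form the closed cover given by $E_j=\{1-e_j\}$, where the $e_j$ are the standard idempotents.
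\end{proof}

This completes the proof of Theorem \ref{Thm-main}.

\section{\'Etale comparison}\label{Sec-comparison}

In this section $(-)^{\varphi=1}$ denotes the fiber of $\varphi-1$, and $R\Gamma(X_{\et},\calL)$ means $R\varprojlim_nR\Gamma(X_{\et},\calL/p^n)$.

\begin{thm}\label{Thm-comparison}
Let $\frakX$ be smooth and separated over $\calO_K$. If $\calM$ and $\calL$ correspond under Theorem \ref{Thm-main}, then
$R\Gamma(\frakX_{\Prism},\calM)^{\varphi=1}\simeq R\Gamma(X_{\et},\calL)$.
\end{thm}

Given a finite locally constant abelian sheaf $L$ on $\Spec C\inv t$, we write $H(C)=R\Gamma_{\et}(\Spec C\inv t,L)$, and likewise for $C$-algebras. We use the following facts, which were not needed above.

\begin{itemize}
\item[(E1)] The functor $H$ satisfies descent along integral maps which are surjective on spectra after inverting $t$ \cite[VIII, \S8]{SGA4}.
\item[(E2)] If $C$ is henselian, then $H(C)\simeq H(\widehat C)$. This is the theorem of Fujiwara--Gabber \cite[Theorem 6.11]{BM}.
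\item[(E3)] If $\frakX=\Spf R$, then $H(R)\simeq R\Gamma(X_{\et},L)$. This is Huber's theorem \cite[\S3.2]{Huber}; one reduces to constant $L$ by a finite Galois cover.
\end{itemize}

The next lemma is known (see \cite{Kundu}). We deduce it from the covers of Section \ref{Sec-local}.

\begin{lem}\label{Lem-cohomology}
Let $T\in\calP$, and let $L$ be a sheaf of finite locally free $\bZ/p^n$-modules on $\Spec T\inv p$. Define $H(T^{\flat})$ using the tilt of $L$. Then $H(T^{\flat})\simeq H(T)$ naturally, and this functor satisfies descent along flat covers.
\end{lem}

\begin{proof}
Let $M$ be the \'etale $\varphi$-module over $W_n(T^{\flat}\inv\varpi)$ attached to the tilt of $L$. The Artin--Schreier sequence gives $H(T^{\flat})=M^{\varphi=1}$. So $H(T^{\flat})$ lies in degrees $0$ and $1$, and it satisfies flat descent by \eqref{Equ-Amitsur}. In these degrees, \'etale cohomology is computed on the finite \'etale site. Hence Theorem \ref{Thm-tilting} gives $H(T^{\flat})\simeq\tau^{\leq1}H(T)$, and we must show that $\tau^{\geq2}H(T)=0$.

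By (E1) and (E2), both $H(T)$ and $H(T^{\flat})$ satisfy descent along closed covers. For the same reason, $H(T)$ satisfies descent along $T\to T_f$. Indeed, by (P3), the \v{C}ech nerve of this cover is obtained by applying $Q\mapsto\widehat{Q^+}$ to the \v{C}ech nerve of the integral map $T\to T[x^{1/p^{\infty}}]/f$. So $\tau^{\geq2}H$ satisfies descent along these two kinds of cover. By induction on $i\geq2$, we may assume that $\tau^{\geq2}H$ lies in degrees $\geq i$ on all $T$-algebras in $\calP$. Then $H^i$ injects along such covers, and it suffices to kill a given class $c\in H^i(T)$ by them.

Choose a ring $T'$ over which every monic polynomial splits, and which is a filtered colimit of rings obtained from $T$ by finitely many steps $C\to C[x]/f$ with $f$ monic. For each prime $\frakp$ of $T'\inv p$, the quotient by $\frakp$ is a normal domain with algebraically closed fraction field, so $c$ vanishes on it. By continuity of \'etale cohomology and compactness of the constructible topology, $c$ vanishes modulo finitely generated ideals $J_1,\dots,J_m$ whose zero sets cover $\Spec T'\inv p$. This already holds at a finite stage of the colimit, and that stage maps to an iterated cover of the form $T_f$. The last paragraph of the proof of Proposition \ref{Prop-key} now applies and kills $c$.
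\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-comparison}]
By Zariski descent, it suffices to give a quasi-isomorphism for small $\frakX=\Spf R$ which is natural in $R$. Let $\bfH$ be the derived limit over $n$ of the functors $H$ for $\calL/p^n$.

As observed in \cite[\S4]{MW}, the sheaf $\calM$ has no higher cohomology on a prism $(A,(\xi))$ in which $p,\xi$ is a regular sequence. Indeed, the augmented \v{C}ech complex of $\calO_{\Prism}$ for a cover of $A$ is exact \cite[Corollary 3.12]{BS22} and has $p$-torsion free terms. So it stays exact after inverting $\xi$, completing at $p$ and tensoring with $\calM(A)$. Moreover, $\calM(\Ainf(T))^{\varphi=1}\simeq\bfH(T)$ for $T\in\calP_R$, by Lemma \ref{Lem-cohomology}. We obtain natural maps
\begin{equation}\label{Equ-zigzag}
R\Gamma(\frakX_{\Prism},\calM)^{\varphi=1}\longrightarrow R\varprojlim_{T\in\calP_R}\bfH(T)\longleftarrow\bfH(R).
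\end{equation}
By (E3), it is enough to show that both are quasi-isomorphisms. By flat descent, the middle term is $\Tot\bfH(P^{\bullet})$, with $P^{\bullet}$ as in the proof of Proposition \ref{Prop-generic}. The algebra \eqref{Equ-roots} is integral over $R$, so (E1) and (E2) show that the right map is a quasi-isomorphism.

For the left map, put $A^0=\Ainf(R_{\infty})$. A map from $A^0$ to $(A,I)\in\frakX_{\Prism}$ is a choice of compatible $p$-power roots of the $z_j$ in $A/I$ \cite[Lemma 4.8]{BS22}. Such systems lift uniquely to $A$, and $\delta$ kills the lifts. Hence the coproduct of $A$ and $A^0$ is the prismatic envelope of $A[x_0^{1/p^{\infty}},\dots,x_d^{1/p^{\infty}}]^{\wedge}$ along $I$ and the $x_j-\tilde z_j$, where $\tilde z_j\in A$ lifts $z_j$. As in Lemma \ref{Lem-Andre}, it is completely faithfully flat over $A$. So $A^0$ covers the final object, and $p,\xi$ is a regular sequence in each term of its \v{C}ech nerve $A^{\bullet}$. The left term of \eqref{Equ-zigzag} is therefore $\Tot\calM(A^{\bullet})^{\varphi=1}$.

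The left adjoint $A\mapsto T_A$ carries $A^{\bullet}$ to $P^{\bullet}$. It remains to check that
\[
\calM(A^i)^{\varphi=1}\to\calM(\Ainf(P^i))^{\varphi=1}
\]
is a quasi-isomorphism, and we may do so modulo $p$. By the Artin--Schreier sequence, it then becomes the pullback on the \'etale cohomology of an $\bF_p$-local system along $(A^i/p)\inv\xi\to(P^i)^{\flat}\inv\varpi$. This map is a perfection followed by a completion. The first does not change the \'etale site, and (E2) applies to the second.
\end{proof}

\begin{rmk}
In the affine arguments, the base $\calO_K$ was used only to construct $R_{\infty}$. Suppose instead that $R$ is $p$-completely \'etale over $\calO\langle z_1,\dots,z_d\rangle$ with $\calO\in\calP$. Omit $z_0$, and take $\pi=\varpi^{\sharp}$ in (P3). The same proofs then identify the $F$-crystals on $(R)_{\Prism}$ with $\LS(R\inv p)$, and $R\Gamma((R)_{\Prism},\calM)^{\varphi=1}$ with $\bfH(R)$, naturally in $R$. This is the affine form of the comparison over a perfect prism in \cite[Theorem 1.2]{MW}, for a $p$-torsion free base.
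\end{rmk}

\end{document}
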